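\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheoremstyle{numfirst}{\topsep}{\topsep}{\slshape}{0pt}{\bfseries}{.}{ }
  {\thmnumber{#2}\thmname{ #1}\thmnote{ (#3)}}
\theoremstyle{numfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\ket}[1]{|#1\rangle}

\title{The Height of the LU--LC Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two stabilizer states are LU-equivalent if a tensor product of one-qubit unitaries maps one to the other. They are $\LC_r$-equivalent if these unitaries can be built from the Hadamard gate and the phase rotation by $\pi/2^r$. We study how large $r$ must be for the two notions to agree on $n$ qubits. We prove that the least number of qubits on which they differ is at least $14\cdot 2^r-1$ and at most $55\cdot 2^{r-1}-28$. Hence, for $n\ge 27$, the level needed on $n$ qubits is $\lfloor\log_2\frac{n+1}{7}\rfloor$ or one less. For $r=1$ both bounds equal $27$. The proofs use low-weight Reed--Muller codewords and a congruence for Krawtchouk polynomials.
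\end{abstract}

\section{Introduction}

Stabilizer states are a basic resource in quantum error correction and in measurement-based computation. Two of them carry the same entanglement when they are related by local unitaries (LU). The more restrictive equivalence under local Clifford gates (LC) is combinatorial: every stabilizer state is LC-equivalent to a graph state, and LC-equivalence of graph states is generated by local complementation (Van den Nest, Dehaene and De Moor \cite{vdd04}).

The two equivalences were once conjectured to coincide. Ji, Chen, Wei and Ying \cite{jcwy10} found a counterexample on $27$ qubits, and Claudet \cite{c26} recently proved that there is no smaller one.

Claudet and Perdrix \cite{cp25a} placed this example in a hierarchy. Its $r$-th level, $\LC_r$-equivalence, allows Hadamard gates and phase rotations by $\pi/2^r$. The first level is LC-equivalence, and the second corresponds to Clifford$+T$. They showed that the levels exhaust LU-equivalence and that no two levels coincide. It is then natural to ask for the least number $N(r)$ of qubits on which two LU-equivalent stabilizer states fail to be $\LC_r$-equivalent. Equivalently, how fine a rotation can be needed to convert one $n$-qubit stabilizer state into another?

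The known bounds are far apart. Claudet and Perdrix \cite{cp25b} proved that $N(r)\ge 2^{r+3}$. This bound is used in their algorithm for LU-equivalence and in the polynomial-time algorithm of Zhang \cite{z26}. In the other direction, the examples of \cite{cp25a} come from complete uniform hypergraphs, and their size grows faster than exponentially in $r$. This leaves open whether logarithmically many levels are ever needed.

Here we show that they are, and we determine $N(r)$ to within a factor of two:
\begin{equation}\label{eq:main}
14\cdot 2^r-1\ \le\ N(r)\ \le\ 55\cdot 2^{r-1}-28 \qquad\text{for all $r\ge1$.}
\end{equation}
This leaves at most two candidates for the height of the hierarchy on any given number of qubits. It also shows that Clifford$+T$ suffices on up to $54$ qubits, where the earlier guarantee was $31$.

For the lower bound we use the Kasami--Tokura theorem to remove the finest rotations from an equivalence, one binary digit at a time. The connection with Reed--Muller codes was made for $r=1$ by Claudet \cite{c26}. For the upper bound we use a configuration of $29$ points in which one angle is forced, to a certain precision, to be twice another. We chain $r$ enlarged copies of it together. Each copy is half the size of the previous one, so the whole chain costs less than twice its largest link.

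\section{Preliminaries}

A {\em stabilizer state} on $n$ qubits is the joint $+1$ eigenvector of $n$ independent commuting Hermitian Pauli operators. We do not normalize states, and we write $\psi\propto\psi'$ for equality up to a nonzero scalar. The Pauli matrices are $\sigma_x,\sigma_y,\sigma_z$, the Hadamard gate is $H$, and $Z(\alpha)=\mathrm{diag}(1,e^{\ii\alpha})$.

For $r\ge1$, let $\GG_r$ be the group generated by $H$, $Z(\pi/2^r)$ and the scalars of modulus one. Thus $\GG_1$ is the one-qubit Clifford group. States $\psi$ and $\psi'$ are {\em LU-equivalent} if
\begin{equation}\label{eq:lu}
(U_1\otimes\cdots\otimes U_n)\psi\propto\psi'
\end{equation}
for some one-qubit unitaries $U_i$. They are {\em $\LC_r$-equivalent} if all the $U_i$ can be taken from $\GG_r$. A state is {\em fully entangled} if it is not a product across any nontrivial bipartition of the qubits.

\begin{theorem}[Gross and Van den Nest \cite{gv08}; see also \cite{zcc11}]\label{thm:semi}
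Suppose \eqref{eq:lu} holds for fully entangled stabilizer states on $n\ge3$ qubits. Then each $U_i$ conjugates one of $\sigma_x,\sigma_y,\sigma_z$ to one of $\pm\sigma_x,\pm\sigma_y,\pm\sigma_z$. Equivalently, $U_i=C_i'Z(\alpha_i)C_i$ for some $C_i,C_i'\in\GG_1$ and some real $\alpha_i$. \qed
\end{theorem}

We describe diagonal gates as follows. Let $G$ be a finite vector space over $\FF_2$, with dual $G^*$. A {\em flat} is an affine subspace, and $\one_K$ is the indicator function of a set $K$. For $y\in G^*$ and $t\in G$, we regard $y(t)$ as one of the {\em integers} $0$ and $1$. The {\em phase} of a function $\theta:G\to\RR/\ZZ$ is
\[
\varphi_\theta(y)=\sum_{t\in G}\theta(t)\,y(t)\ \in\ \RR/\ZZ .
\]
It does not depend on $\theta(0)$. A function $\theta$ given on a subset of $G$ is extended by zero.

If $X$ is a spanning set of nonzero vectors in $G$, we assign a qubit to each point of $X$ and put $c(y)=(y(t))_{t\in X}$. The gate $D_\theta=\bigotimes_{t\in X}Z(2\pi\theta(t))$ then satisfies
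\begin{equation}\label{eq:diag}
D_\theta\ket{c(y)}=e^{2\pi\ii\varphi_\theta(y)}\ket{c(y)}.
\end{equation}

Choose dual coordinates on $G$ and $G^*$, and write $t_I=\prod_{i\in I}t_i$ and $y_I=\prod_{i\in I}y_i$. Expanding $1-2y(t)=\prod_i(1-2t_iy_i)$ gives the usual polarization formula (compare Ward \cite{w90})
\begin{equation}\label{eq:polar}
\varphi_\theta(y)=\sum_{I\ne\emptyset}\Big((-2)^{|I|-1}\sum_{t}\theta(t)\,t_I\Big)y_I .
\end{equation}
By M\"obius inversion, the coefficients of such an expansion are uniquely determined in $\RR/\ZZ$. A {\em Clifford phase} is a function of the form
\[
\tfrac14\sum_i a_iy_i+\tfrac12\sum_{i<j}b_{ij}y_iy_j \pmod 1
\]
with integers $a_i$ and $b_{ij}$. By \eqref{eq:polar}, the Clifford phases form the group generated by the functions $y\mapsto\frac14y(t)$, so the notion does not depend on coordinates.

\begin{theorem}[Dehaene and De Moor \cite{dd03}]\label{thm:form}
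The support of a stabilizer state in the standard basis is a flat of $\FF_2^n$. If $c:\FF_2^k\to\FF_2^n$ is affine and injective, then the stabilizer states whose support is the image of $c$ are, up to scalars, the vectors $\sum_y e^{2\pi\ii\varphi(y)}\ket{c(y)}$ with $\varphi$ a Clifford phase. \qed
\end{theorem}

\section{Reed--Muller Codes}

In this section, we prove the lower bound in \eqref{eq:main}.

Let $0\le j<k$. The subsets of $\FF_2^k$ on which every Boolean polynomial of degree at most $j$ has even sum form the Reed--Muller code $\mathrm{RM}(k-j-1,k)$. Its minimum distance is $d=2^{j+1}$. Kasami and Tokura classified the nonzero codewords of weight less than $2d$. Their weights have the form $2d-2^{1-\mu}d$ with $\mu\ge1$, and we need only the cases $\mu=1,2$.

\begin{theorem}[Kasami and Tokura \cite{kt70}; see also Chapter 15 of \cite{ms77}]\label{thm:kt}
A nonzero codeword of $\mathrm{RM}(k-j-1,k)$ of weight less than $7\cdot 2^{j-1}$ is either a flat of dimension $j+1$ or the symmetric difference of two such flats. \qed
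\end{theorem}

The next result shows that a Clifford phase on few points never needs fine angles.

\begin{proposition}\label{prop:descent}
Let $r\ge1$, and let $X\subseteq G\setminus\{0\}$ have at most $14\cdot2^r-2$ points. Suppose $\theta$ is supported on $X$ and $\varphi_\theta$ is a Clifford phase. Then some $\theta'$ supported on $X$ satisfies $\varphi_{\theta'}=\varphi_\theta$ and $2^{r+1}\theta'=0$.
\end{proposition}

\begin{proof}
Let $k=\dim G$. For $t\neq0$, orthogonality of characters gives
\[
2^{k-1}\theta(t)=-\sum_{y\in G^*}(-1)^{y(t)}\varphi_\theta(y).
\]
Since $4\varphi_\theta=0$, the order of $\theta$ is a power of two. Among the functions on $X$ with the given phase, choose $\theta$ of least order $2^j$. Suppose for a contradiction that $j\ge r+2$, so that $j\ge 3$.

Write $\theta=m/2^j$ with $m:X\to\ZZ$, and let $T$ be the nonempty set on which $m$ is odd. Put $S_I=\sum_t m(t)t_I$. Comparing \eqref{eq:polar} with the form of a Clifford phase, we find that
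\[
2^{j-2}\mid S_I\quad\text{if $|I|\in\{1,2\}$},
\qquad
2^{j+1-|I|}\mid S_I\quad\text{if $3\le|I|\le j$}.
\]
Hence $\sum_{t\in T}t_I$ is even whenever $1\le|I|\le j$. Let $\widehat T$ be whichever of $T$ and $T\cup\{0\}$ has even size. Every Boolean polynomial of degree at most $j$ has even sum on $\widehat T$. Therefore $j<k$, and $\widehat T$ is a nonzero codeword of $\mathrm{RM}(k-j-1,k)$ with
\[
|\widehat T|\le |X|+1<7\cdot2^{r+1}\le7\cdot2^{j-1}.
\]

By Theorem~\ref{thm:kt}, $\widehat T$ is the symmetric difference of $K_1$ and $K_2$, where $K_1$ is a flat of dimension $j+1$ and $K_2$ is either empty or another such flat. A linear functional takes the value $1$ on $0$, $2^j$ or $2^{j+1}$ points of a flat of this dimension. So
\[
\kappa=2^{-j}(\one_{K_1}-\one_{K_2})
\]
has phase zero. Its numerator is $\pm1$ on $\widehat T$ and zero elsewhere. After discarding the value at $0$, the function $\theta-\kappa$ is supported on $X$, has the same phase as $\theta$, and has order at most $2^{j-1}$. This contradicts the choice of $\theta$.
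\end{proof}

\begin{theorem}\label{thm:lower}
Let $r\ge1$. Any two LU-equivalent stabilizer states on at most $14\cdot2^r-2$ qubits are $\LC_r$-equivalent. Moreover, each local factor can be taken to be a power of $Z(\pi/2^r)$ placed between two Clifford gates.
\end{theorem}

\begin{proof}
After local Clifford gates, we may assume both states are graph states \cite{vdd04}. A graph state is a product across a bipartition exactly when no edge crosses it. So the components of the two graphs have the same vertex sets, and we may treat them one at a time. On a component with at most two vertices the graphs are equal.

On a larger component, Theorem~\ref{thm:semi} applies. Absorbing the Clifford factors into the states, we obtain stabilizer states $\psi$ and $\psi'\propto D\psi$, where $D$ is a tensor product of diagonal gates. They have the same support. After applying the same $\sigma_x$ gates to both, this support is a linear code.

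Parametrize the code injectively as $y\mapsto(y(v_1),\ldots,y(v_n))$, where $y\in G^*$ and $v_i\in G$. Let $X$ be the set of distinct nonzero $v_i$. On the code, the factors of $D$ with $v_i=0$ act as scalars, and factors with equal $v_i$ may be collected on one qubit. So $D$ acts as in \eqref{eq:diag} for some $\theta$ on $X$, up to a scalar. By Theorem~\ref{thm:form}, $\varphi_\theta$ is a difference of two Clifford phases. Proposition~\ref{prop:descent} now lets us replace $D$ by a tensor product of powers of $Z(2\pi/2^{r+1})$.
\end{proof}

For $r=1$, this is a short proof of Claudet's theorem \cite{c26} that LU-equivalence and LC-equivalence agree on up to $26$ qubits.

\section{Doubling an Angle}

We now prepare the construction. We first give a way to certify that an angle cannot be changed, and then the configuration to which we apply it.

\subsection{Certificates}

Let $\Lambda(G)$ be the group of functions $G\to\ZZ$ that are integer combinations of the functions $t\mapsto y(t)$ with $y\in G^*$. Composing such a function with a linear map gives another function of the same kind.

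\begin{lemma}\label{lem:cert}
The groups $\Lambda(G)$ have the following properties.
\begin{enumerate}[(i)]
\item If $g\in\Lambda(G)$ and $\varphi_\theta=\varphi_{\theta'}$, then $\sum_t g(t)\theta(t)=\sum_t g(t)\theta'(t)$ in $\RR/\ZZ$.
\item If $K$ is a flat of codimension $\ell\ge1$, then $2^{\ell-1}\big(\one_K-\one_K(0)\big)\in\Lambda(G)$.
\item Let $G=G'+G''$. If $g'\in\Lambda(G')$ and $g''\in\Lambda(G'')$ agree on $G'\cap G''$, then they have a common extension in $\Lambda(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g(t)=\sum_y a_y\,y(t)$, then $\sum_t g(t)\theta(t)=\sum_y a_y\varphi_\theta(y)$. This proves (i).

For (ii), we have $2^\ell\one_K(t)=\sum_y\pm(-1)^{y(t)}$, where $y$ runs over the functionals that are constant on $K$. Substitute $(-1)^{y(t)}=1-2y(t)$ and subtract the value at $0$.

For (iii), let $U=G'\cap G''$, and write $G'=U\oplus W'$ and $G''=U\oplus W''$. Then $G=U\oplus W'\oplus W''$, and
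\[
g(u+w'+w'')=g'(u+w')+g''(u+w'')-g'(u)
\]
is the required extension.
\end{proof}

\subsection{The Complete Graph on Eight Vertices}

Let $V$ be the space of even subsets of $\{1,\ldots,8\}$ modulo complementation. It has dimension six, and its linear functionals are $x\mapsto|x\cap S|\bmod 2$, where $S$ is an even subset of $\{1,\ldots,7\}$. Let $B\subseteq V$ consist of the empty set and the $28$ edges of $K_8$. These edges form an affine quadric, the configuration behind the $28$-qubit form of the LU--LC counterexample (Tsimakuridze and G\"uhne \cite{tg17}). Define weights on $B$ by
\[
m(b)=\begin{cases}
2 & \text{if $b=\emptyset$,}\\
-1 & \text{if $b$ is an edge containing $8$,}\\
1 & \text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:k8}
The set $B$ has the following properties.
\begin{enumerate}[(i)]
\item For every $y\in V^*$, the sum $\sum_{b\in B}m(b)(-1)^{y(b)}$ is divisible by $16$.
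\item There are flats $L_0,L_1,L_2,L_3$ of codimension two in $V$ such that the function $\one_{L_0}-\one_{L_1}-\one_{L_2}-\one_{L_3}$ equals $1$ at $\emptyset$, equals $-2$ at the edge $78$, and vanishes on the rest of $B$.
\item Every nonzero $y\in V^*$ takes each of its two values at least $12$ times on $B$.
\item Every $b\in B$ is a sum of three distinct edges, none of which is $b$, $12$ or $78$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ correspond to an even set $S\subseteq\{1,\ldots,7\}$ of size $s$. The edges containing $8$ have character sum $p_1(s)=7-2s$, and the other edges have character sum $p_2(s)=21-2s(7-s)$. These are Krawtchouk polynomials of the binary Hamming scheme of length seven. The sum in (i) is
\[
p_2(s)-p_1(s)+2=2(s-2)(s-4),
\]
which equals $16,0,0,16$ for $s=0,2,4,6$.

For (ii), let $L_0$ consist of the elements of $V$ that meet both $\{1,2\}$ and $\{2,3\}$ evenly. Then $L_0\cap B$ consists of $\emptyset$ and the ten edges on $\{4,\ldots,8\}$. Given a four-cycle $(i_1,i_2,i_3,i_4)$, the elements that meet both $\{i_1,i_3\}$ and $\{i_2,i_4\}$ oddly form a flat of codimension two, and its intersection with $B$ is the edge set of the cycle. Let $L_1,L_2,L_3$ arise in this way from
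\[
(7,4,5,8),\qquad(7,5,6,8),\qquad(7,6,4,8).
\]
These cycles cover the edge $78$ three times and the other nine edges on $\{4,\ldots,8\}$ once each.

For (iii), a nonzero $y$ equals $1$ on $s(8-s)\in\{12,16\}$ of the $29$ points.

For (iv), we have $\emptyset=34+45+35$. An edge $b$ lies in $30$ four-cycles, and any other given edge lies in at most five of them. So one of these cycles has no edge other than $b$ among $12$ and $78$.
\end{proof}

It is convenient to move the origin to the edge $12$. Let $P$ be the translate of $B$ by $12$, with the weights $m$ carried along. Let $z$ and $w$ be the translates of $\emptyset$ and $78$, respectively. Then $P$ contains $0$, $z$ and $w$, the vectors $z$ and $w$ are independent, and
\[
m(z)=2,\qquad m(w)=-1.
\]
We call the other $26$ points of $P$ {\em inner}.

Taking a product with $\FF_2$ doubles the divisibility, as in the doubling construction for divisible codes (see \cite{bm12}). The certificate can be carried along with it.

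\begin{lemma}\label{lem:link}
Let $F$ be a space of dimension $a\ge0$, and consider the set $F+P$ in $F\oplus V$.
\begin{enumerate}[(i)]
\item The function $\theta_a(f+p)=m(p)/2^{a+3}$ on $F+P$ has phase zero.
\item Some $g_a\in\Lambda(F\oplus V)$ has $g_a(z)=2^{a+1}$ and $g_a(w)=-2^{a+2}$, and vanishes on the rest of $F+P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M(y)=\sum_{f,p}m(p)(-1)^{y(f+p)}$. The sum over $f$ contributes a factor $0$ or $2^a$. The sum over $p$ is, up to sign, the sum in Proposition~\ref{prop:k8}(i). So $2^{a+4}$ divides $M(y)$, and
\[
\sum_{f,p}m(p)\,y(f+p)=\tfrac12\big(M(0)-M(y)\big)\equiv0\pmod{2^{a+3}}.
\]
This proves (i).

For (ii), translate the four flats of Proposition~\ref{prop:k8}(ii) by $12$ and regard them as subsets of $F\oplus V$. There they have codimension $a+2$. Let $g_a$ be $2^{a+1}$ times the same signed sum of their indicators. It has the stated values on $F+P$. In particular $g_a(0)=0$, so $g_a\in\Lambda(F\oplus V)$ by Lemma~\ref{lem:cert}(ii).
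\end{proof}

\section{Chains}

In this section, we join $r$ of these configurations to prove the upper bound in \eqref{eq:main}.

Fix $r\ge1$. Let $G$ be a space of dimension $6r$ whose basis consists of $f_1,\ldots,f_{r-1}$, of $z_0,\ldots,z_r$, and of four further vectors for each $a=0,\ldots,r-1$. Extend $z,w$ to a basis of $V$. Let $\iota_a:V\to G$ be the linear map that sends $z$ to $z_a$, sends $w$ to $z_{a+1}$, and sends the remaining basis vectors to the four vectors reserved for $a$. For $0\le a\le r-1$, put
\[
F_a=\langle f_1,\ldots,f_a\rangle,\qquad
G_a=F_a\oplus\iota_a(V),\qquad
Y_a=F_a+\iota_a(P).
\]
The spaces $G_a$ are spanned by basis vectors, and together they span $G$. For $1\le a\le r-1$, we have
\begin{equation}\label{eq:meet}
(G_0+\cdots+G_{a-1})\cap G_a=F_{a-1}+\{0,z_a\}\ \subseteq\ Y_{a-1}\cap Y_a .
\end{equation}
Let $Y=Y_0\cup\cdots\cup Y_{r-1}$. Our set of qubits is
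\[
X=Y\setminus\Big(\{0,z_0\}\cup\bigcup_{a=1}^{r-1}(F_{a-1}+z_a)\Big).
\]
Note that $z_r$ is the only one of $z_0,\ldots,z_r$ in $X$.

\begin{lemma}\label{lem:points}
The set $X$ has $55\cdot2^{r-1}-28$ points. Each nonzero $y\in G^*$ equals $1$ on at least nine of them, and so $X$ spans $G$. Each point of $X$ belongs to a four-element subset of $X$ with sum zero.
\end{lemma}

\begin{proof}
The points $f+\iota_a(p)$ with $f\in F_a$ and $p$ inner are distinct and lie in $X$. There are $26(2^r-1)$ of them. The other points of $X$ are the $2^{r-1}-1$ nonzero points of $F_{r-1}$, the $2^{r-1}$ points of $F_{r-1}+z_r$, and the $2^{r-1}-1$ points of the sets $(F_a\setminus F_{a-1})+z_a$ for $1\le a\le r-1$. These numbers add up to $55\cdot2^{r-1}-28$.

A nonzero $y$ is nonzero on some $G_a$. If it is nonzero on $F_a$, then it equals $1$ on half of the $26\cdot2^a$ points of $Y_a$ with $p$ inner. Otherwise it is nonzero on $\iota_a(V)$. By Proposition~\ref{prop:k8}(iii), it then equals $1$ on at least $12$ points of $\iota_a(P)$, of which at least nine are inner.

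Finally, let $t=f+\iota_a(p)$ be a point of $X$. By Proposition~\ref{prop:k8}(iv), there are three distinct inner points $p_1,p_2,p_3$, different from $p$, with $p+p_1+p_2+p_3=0$. Take $t$ together with the points $f+\iota_a(p_i)$.
\end{proof}

Define two states on the qubits of $X$ by
\[
\psi=\sum_{y\in G^*}\ket{c(y)},
\qquad
\psi'=\sum_{y\in G^*}(-\ii)^{y(z_0)}\ket{c(y)}.
\]
Both are stabilizer states, by Theorem~\ref{thm:form}. We first consider diagonal equivalences between them.

\begin{proposition}\label{prop:forced}
There is a function $\theta$ on $X$ with $2^{r+2}\theta=0$ and $D_\theta\psi=\psi'$. If $\theta'$ is any function on $X$ with $D_{\theta'}\psi\propto\psi'$, then $\theta'(z_r)$ is an odd multiple of $2^{-r-2}$.
\end{proposition}

\begin{proof}
Transfer the functions $\theta_a$ and $g_a$ of Lemma~\ref{lem:link} to $G_a$. The sum $\theta^*=\theta_0+\cdots+\theta_{r-1}$ is supported on $Y$, has phase zero, and satisfies $2^{r+2}\theta^*=0$. For $1\le a\le r-1$, a point of $F_{a-1}+z_a$ lies only in $Y_a$ and $Y_{a-1}$, and the value of $\theta^*$ there is
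\[
\frac{2}{2^{a+3}}-\frac{1}{2^{a+2}}=0.
\]
Also $\theta^*(z_0)=1/4$ and $\theta^*(z_r)=-2^{-r-2}$. Let $\theta$ be the restriction of $\theta^*$ to $X$. Then $\varphi_\theta(y)=-y(z_0)/4$, and so $D_\theta\psi=\psi'$ by \eqref{eq:diag}.

Next, consider the functions $(-1)^{a-1}g_{a-1}$ and $(-1)^ag_a$ on the subspace in \eqref{eq:meet}. Both equal $(-1)^a2^{a+1}$ at $z_a$, and both vanish at its other points. Applying Lemma~\ref{lem:cert}(iii) for $a=1,\ldots,r-1$ in turn, we obtain $g\in\Lambda(G)$ that restricts to $(-1)^ag_a$ on each $G_a$. On $Y$, this function vanishes except at $z_0,\ldots,z_r$. So on $X$ it vanishes except at $z_r$, where it equals $\pm2^{r+1}$.

Suppose now that $D_{\theta'}\psi\propto\psi'$. The coefficient of $\ket{c(0)}$ shows that the scalar is $1$, so $\varphi_{\theta'}=\varphi_\theta$. Lemma~\ref{lem:cert}(i), applied to $g$, gives
\[
2^{r+1}\theta'(z_r)\equiv2^{r+1}\theta(z_r)\equiv\tfrac12\pmod 1. \qedhere
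\]
\end{proof}

\subsection{Gates That Are Not Diagonal}

For $r\ge2$ the group $\GG_r$ is infinite, so we must check that it contains no unexpected diagonal gates. The following argument is standard.

\begin{lemma}\label{lem:ring}
If $Z(\alpha)\in\GG_r$, then $\alpha$ is an integer multiple of $\pi/2^r$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{\ii\pi/2^r}$ and $R=\ZZ[\zeta,\frac12]$. The unitary matrices $e^{\ii\pi/4}H$ and $Z(\pi/2^r)$ have entries in $R$, and $R$ is closed under complex conjugation. Hence some scalar multiple of $Z(\alpha)$ is a unitary matrix over $R$, and so $u=e^{\ii\alpha}$ lies in $R$.

There is only one prime of $\ZZ[\zeta]$ above $2$, so $u$ and $\bar u$ have the same valuation there. Since $u\bar u=1$, this valuation is zero and $u\in\ZZ[\zeta]$. The Galois group of $\QQ(\zeta)$ is abelian, so every conjugate of $u$ has modulus one. By Kronecker's theorem $u$ is a root of unity, and the roots of unity in $\QQ(\zeta)$ are the powers of $\zeta$.
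\end{proof}

To pass from arbitrary local unitaries to diagonal ones, we use the minimal-support method of Rains \cite{r99} and of Van den Nest, Dehaene and De Moor \cite{vdd05}.

\begin{theorem}\label{thm:upper}
For every $r\ge1$, the stabilizer states $\psi$ and $\psi'$ on $55\cdot2^{r-1}-28$ qubits are $\LC_{r+1}$-equivalent but not $\LC_r$-equivalent.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:forced} gives the $\LC_{r+1}$-equivalence. Suppose that $U=\bigotimes_{t\in X}U_t$ is any local unitary with $U\psi\propto\psi'$.

Let $S\subseteq X$ have four elements and sum zero. Its points are distinct and nonzero, so this is their only linear dependency. Hence the codewords $c(y)$ restrict to each even-weight word on $S$ equally often. By Lemma~\ref{lem:points}, no two distinct codewords agree outside $S$. It follows that the reduced density matrices of $\psi$ and $\psi'$ on $S$ are diagonal, and that both equal
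\[
\tfrac1{16}\big(I+\sigma_z^{\otimes4}\big).
\]
Therefore $\bigotimes_{t\in S}U_t\sigma_zU_t^\dagger=\sigma_z^{\otimes4}$, which forces $U_t\sigma_zU_t^\dagger=\pm\sigma_z$ for $t\in S$. By Lemma~\ref{lem:points}, this applies to every $t\in X$.

Thus each $U_t$ is diagonal or antidiagonal. So $U$ is a scalar multiple of $D_{\theta'}\bigotimes_t\sigma_x^{x_t}$ for some $\theta'$ and some binary word $x$. Since $\psi$ and $\psi'$ have the same support, $x$ is a codeword, and the $\sigma_x$ gates fix $\psi$. Hence $D_{\theta'}\psi\propto\psi'$. By Proposition~\ref{prop:forced}, the angle $2\pi\theta'(z_r)$ is an odd multiple of $\pi/2^{r+1}$. As $\sigma_x\in\GG_r$, Lemma~\ref{lem:ring} shows that $U_{z_r}\notin\GG_r$.
\end{proof}

\subsection{The Height of the Hierarchy}

Theorems~\ref{thm:lower} and~\ref{thm:upper} prove \eqref{eq:main}. The same bounds hold for graph states, since every stabilizer state is LC-equivalent to one. The first few values are as follows.

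\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$r$ & 1 & 2 & 3 & 4 & 5\\
\hline
earlier lower bound on $N(r)$ \cite{c26,cp25b} & 27 & 32 & 64 & 128 & 256\\
\hline
lower bound from Theorem~\ref{thm:lower} & 27 & 55 & 111 & 223 & 447\\
\hline
upper bound from Theorem~\ref{thm:upper} & 27 & 82 & 192 & 412 & 852\\
\hline
\end{tabular}
\end{center}

Let $h(n)$ be the least $r\ge1$ such that all LU-equivalent stabilizer states on $n$ qubits are $\LC_r$-equivalent.

\begin{corollary}\label{cor:height}
Let $n\ge27$ and $\rho=\lfloor\log_2\frac{n+1}{7}\rfloor$. Then $h(n)$ is $\rho$ or $\rho-1$.
\end{corollary}

\begin{proof}
We have $n\le14\cdot2^\rho-2$, so $h(n)\le\rho$ by Theorem~\ref{thm:lower}. If $\rho=2$, there is nothing more to prove. If $\rho\ge3$, then $n\ge7\cdot2^\rho-1>55\cdot2^{\rho-3}-28$. Take the states of Theorem~\ref{thm:upper} for $r=\rho-2$, and pad both with qubits in the state $\ket0$. This shows that $h(n)>\rho-2$.
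\end{proof}

The construction also shows that a transversal logical Clifford gate can require a physical rotation by an odd multiple of an angle of order $1/n$.

\begin{corollary}
For every $r\ge1$, there is a CSS code with $55\cdot2^{r-1}-28$ physical qubits, one logical qubit and distance at least two, on which the logical gate $Z(\pi/2)$ is implemented by a tensor product of gates from $\GG_{r+1}$ but by no tensor product of gates from $\GG_r$.
\end{corollary}

\begin{proof}
Take the logical basis $\psi_b=\sum_{y(z_0)=b}\ket{c(y)}$ for $b=0,1$. A single $\sigma_x$ or $\sigma_y$ error is detected because no codeword has weight one. A $\sigma_z$ error at $t$ is detected because $t\notin\{0,z_0\}$. With $\theta$ as in Proposition~\ref{prop:forced}, the gate $D_\theta^{-1}$ fixes $\psi_0$ and multiplies $\psi_1$ by $\ii$. The inverse of any other implementation maps $\psi=\psi_0+\psi_1$ to a multiple of $\psi'$, so Theorem~\ref{thm:upper} applies.
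\end{proof}

\section{Conclusion}

We have shown that LU-equivalence and $\LC_r$-equivalence of stabilizer states first differ on $\Theta(2^r)$ qubits. The logarithmic bound of Claudet and Perdrix on the height of the hierarchy is therefore sharp up to an additive constant, and the height itself is now known to within one level for every $n$.

Our bounds do not give the exact value of $N(r)$ for $r\ge2$. We leave two questions.
\begin{enumerate}[(1)]
\item What is $N(2)$, the least number of qubits on which local Clifford$+T$ gates are not enough? It lies between $55$ and $82$.
\item Does $N(r)/2^r$ converge, and if so, to which number in $[14,27.5]$?
\end{enumerate}

\end{document}
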